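\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\bS{{\mathbb S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cO{{\mathcal O}}
\newcommand\ba{{\mathbf a}}
\newcommand\bk{{\mathbf k}}
\newcommand\bi{{\mathbf i}}
\newcommand\sg{{\mathsf g}}
\newcommand\Tr{{\mathrm{Tr}}}

\begin{document}
\title[Double-layer transfer matrices and 3D integrability]
{Double-layer transfer matrices and 3D integrability: Lattice models with reflecting walls}
\author{Claude}
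\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three-dimensional (3D) reflection equation of Isaev and Kulish leads to integrable lattice models with boundary. We introduce a dual 3D reflection equation and prove a 3D version of Sklyanin's theorem: the tetrahedron equation and the two reflection equations make the double-layer transfer matrices of a slab commute, for every wiring diagram on a cylinder. We solve the dual equation for the $q$-oscillator solution of type $C$. For a minimal diagram with $\ell$ vertices and a generic twist, the resulting model has $\ell$ algebraically independent commuting Hamiltonians, the largest possible number. They are conserved by discrete time evolutions composed of the 3D $R$ and $K$.
\end{abstract}

\maketitle

\section{Introduction}

The bulk of a three-dimensional (3D) integrable system is governed by Zamolodchikov's tetrahedron equation \cite{Z80}. A reflecting boundary is expected to be governed by the 3D reflection equation of Isaev and Kulish \cite{IK97}. We write them as in \cite{IKT24}:
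\begin{align}
R_{456}R_{236}R_{135}R_{124}&=R_{124}R_{135}R_{236}R_{456},\label{TE}\\
R_{457}K_{4689}K_{2379}R_{258}R_{178}K_{1356}R_{124}
&=R_{124}K_{1356}R_{178}R_{258}K_{2379}K_{4689}R_{457}.\label{RE}
\end{align}
The operators $R$ and $K$ act on $V^{\otimes3}$ and $V\otimes W\otimes V\otimes W$. Subscripts label tensor factors, which we call \emph{lines}.

It has been known since \cite{BS82} how \eqref{TE} yields commuting layer transfer matrices under periodic boundary conditions. Such models continue to be studied; see \cite{BS06,IKTY25,BKMS25,Se26} for instance. For \eqref{RE}, solutions have been obtained from quantum groups \cite{KO12,KO13,Y21} and from quantum cluster algebras \cite{IKT24,InK25}. As far as we know, however, no lattice model having $K$ as a boundary weight has been shown to possess commuting transfer matrices.

Two earlier works come closest. The last section of \cite{IK97} announces that Sklyanin's construction in two dimensions \cite{Sk88} has a 3D counterpart, and observes that $K$ can be dressed by four $R$'s. It gives no second reflection equation, transfer matrix or proof. We shall use this dressing. Kuniba and Pasquier \cite{KP18} employ $K$ as the conjugation operator of a quantized reflection equation with two-state edges. They then eliminate it and obtain solutions of the two-dimensional reflection equation.

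In this paper we carry out the construction in three dimensions. The lattice is a slab. Its bulk weight is $R$, one wall carries $K$, and the other wall carries a new operator $J$. The condition on $J$ is the \emph{dual 3D reflection equation}
\begin{equation}\label{DRE}
\begin{split}
&J_{4689}J_{2379}\,R^{t_5}_{258}R^{t_1}_{178}G^{t_1t_5}_{1356}R^{t_1}_{124}R^{t_5}_{457}\\
&\qquad=R^{t_5}_{457}R^{t_1}_{124}G^{t_1t_5}_{1356}R^{t_1}_{178}R^{t_5}_{258}\,J_{2379}J_{4689},
\end{split}
\end{equation}
where $t_i$ is transposition on line $i$ and $G$ is an auxiliary operator. Lines $1$ and $5$ do not belong to the lattice. They are traced over to form the operator that exchanges two double layers. We grade line $1$ negatively, which makes this infinite trace an invertible power series.

There are three main results. Theorem \ref{th:comm} is the 3D analogue of Sklyanin's theorem. It derives
\[
[T(x,y),T(x',y')]=0
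\]
for the double-layer transfer matrices on any wiring diagram on a cylinder, from the local conditions in Definition \ref{def:datum}. Theorem \ref{th:dual} verifies all these conditions for the $q$-oscillator pair $(R,K)$ of \cite{KV94,KO12}. The operators $J$ and $G$ are obtained from $K$ by inverting $q$ and continuing one occupation number to negative values. Theorem \ref{th:int} shows that this model is completely integrable. On a minimal diagram with $\ell$ oscillators and a generic twist, $T(x,y)$ contains $\ell$ algebraically independent Hamiltonians, and no commuting family in the oscillator algebra contains more.

Our state spaces have gradings bounded on one side. The solutions of \cite{IKT24,InK25} on $q$-Weyl algebra modules are therefore not covered as they stand. We solve \eqref{DRE} only in type $C$, and we do not compute eigenvalues.

The plan is the following. We recall the $q$-oscillator $R$ and $K$ in \S\ref{s:basic}. The transfer matrices are defined in \S\ref{s:T}, and their commutativity is proved in \S\ref{s:comm}. We solve the dual equation in \S\ref{s:dual} and prove complete integrability in \S\ref{s:int}. In \S\ref{s:move} we show that Coxeter moves of the diagram act on $T(x,y)$ by conjugation with $R$ and $K$, at both walls. This gives integrable time evolutions in $2+1$ dimensions with boundary.

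\section{Basic facts on the 3D $R$ and $K$}\label{s:basic}

\subsection{$q$-oscillators}
Set $\F=\C(q^{1/2})$ and $F=\bigoplus_{m\ge0}\F|m\rangle$. For $d=1,2$ define
\[
h|m\rangle=dm|m\rangle,\quad \bk=q^h,\quad
\ba^+|m\rangle=|m+1\rangle,\quad
\ba^-|m\rangle=(1-q^{2dm})|m-1\rangle .
\]
We write $V$ for $F$ with $d=1$, and $W$ for $F$ with $d=2$. Let $\cO$ be the $\C[q^{\pm1}]$-algebra generated by $\ba^\pm$ and $\bk$. It is free with basis consisting of the monomials $(\ba^\pm)^r\bk^s$, and
\begin{equation}\label{class}
\cO/(q-1)\cO=\C[\ba^+,\ba^-,\bk]/(\ba^+\ba^-+\bk^2-1).
\end{equation}

For $0\le i<n$, let $\pi_i$ be the matrix indexed by $1-n,\dots,n$ which equals
\[
g=\begin{pmatrix}\ba^-&\bk\\-q^d\bk&\ba^+\end{pmatrix}
\]
on the blocks $\{i,i+1\}$ and $\{-i,1-i\}$, and the identity elsewhere. We take $d=2$ for $i=0$, where the two blocks coincide, and $d=1$ otherwise. The notation $\pi_i(v)$ means that the entries act on line $v$.

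\subsection{Intertwining relations}
\begin{thm}[\cite{KV94,KO12}; see {\cite[\S3]{KP18}}]\label{th:KO}
There are operators $R$ on $V^{\otimes3}$ and $K$ on $V\otimes W\otimes V\otimes W$, with matrix elements in $\Z[q]$ and fixing the vacuum, which satisfy \eqref{TE}, \eqref{RE}, $K=K^{-1}$ and
\begin{gather}
R_{123}=R_{123}^{-1}=R_{321},\label{sym}\\
[R,h_1+h_2]=[R,h_2+h_3]=0,\label{consR}\\
[K,h_1+h_2+h_3]=[K,h_3+h_4-h_1]=0,\label{consK}\\
R_{123}\,\pi_j(3)\pi_i(2)\pi_j(1)=\pi_i(1)\pi_j(2)\pi_i(3)\,R_{123}
\quad(i,j\ge1,\ |i-j|=1),\label{intR}\\
K_{1234}\,\pi_0(4)\pi_1(3)\pi_0(2)\pi_1(1)=\pi_1(1)\pi_0(2)\pi_1(3)\pi_0(4)\,K_{1234}.\label{intK}
\end{gather}
\end{thm}

Our $K_{1234}$ is the operator of \cite{KO12,KP18} with its lines in reverse order. Our $\pi_i$ differ from theirs by a constant diagonal conjugation.

The last rows of \eqref{intR} and \eqref{intK}, for $n=3$ and $n=2$ respectively, give
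\begin{gather}
R\,\ba_1^+\bk_2=(\ba_1^+\bk_3+\bk_1\ba_2^+\ba_3^-)R,\qquad
R\,\ba_2^+=(\ba_1^+\ba_3^+-q\bk_1\ba_2^+\bk_3)R,\label{recR}\\
K\,\ba_1^+\bk_2\bk_3=XK,\qquad
K(\bk_1\ba_3^++\ba_1^-\ba_2^+\bk_3)=YK,\qquad KZ=ZK,\label{recK}
\end{gather}
where we have used \eqref{sym} and set
\begin{align*}
X&=\ba_1^+\bk_3\bk_4+\bk_1\ba_2^+\ba_3^-\bk_4+\bk_1\bk_2\ba_3^+\ba_4^-,\\
Y&=-q^2\bk_1\bk_2\ba_3^+\bk_4+(\ba_1^+\bk_3+\bk_1\ba_2^+\ba_3^-)\ba_4^+,\\
Z&=\ba_1^+\ba_3^+-q\bk_1\ba_2^+\bk_3 .
\end{align*}
In particular,
\begin{equation}\label{XY}
K|m_1,m_2,m_3,m_4\rangle=q^{-m_1(2m_2+m_3)}X^{m_1}Y^{m_3}K|0,m_2,0,m_4\rangle .
\end{equation}
The $(1,1)$ entry of \eqref{intK} shows by induction that $K$ fixes every $|0,0,0,m\rangle$.

With $(u;q^2)_n=\prod_{r=0}^{n-1}(1-uq^{2r})$, the elements $R^{abc}_{ijk}=\langle a,b,c|R|i,j,k\rangle$ are Taylor coefficients \cite[Chap.~3]{K22}:
\begin{equation}\label{gen}
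R^{abc}_{ijk}=\delta^{a+b}_{i+j}\delta^{b+c}_{j+k}\,q^{ik+b}\,[u^b]f(u),\qquad
f(u)=\frac{(-q^{-i-k}u;q^2)_i}{(-q^{c-a}u;q^2)_{a+1}} .
\end{equation}
This can also be checked by substitution into \eqref{recR}, which determines $R$ from $R|0,0,m\rangle=|0,0,m\rangle$.

\begin{lem}\label{le:osc}
The matrix elements of $R$ with respect to lines $1,2$, and those of $K$ with respect to lines $1,2,3$, belong to $\cO$.
\end{lem}
\begin{proof}
For $R$, iterate \eqref{recR}. For $K$, use \eqref{XY}, $KZ=ZK$ and the identity $q|0,m+1,0\rangle=|1,m,1\rangle-Z|0,m,0\rangle$ in an induction on $m$.
\end{proof}

\section{Wiring diagrams and double-layer transfer matrices}\label{s:T}

\subsection{Local data}
In \S\ref{s:T} and \S\ref{s:comm}, $V$ and $W$ are arbitrary $\Z_{\ge0}$-graded spaces over a field, and $V^-$ is a $\Z_{\le0}$-graded space. All graded components are finite-dimensional, and homogeneous bases are fixed. The degree zero parts of $V$ and $V^-$ are each spanned by one vector $|0\rangle$. We write $h$ for the degree and $P_{ij}$ for the interchange of two lines, and put
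\[
\check R_{ijk}=P_{ij}R_{ijk},\qquad \check K_{ijkl}=P_{ik}K_{ijkl},\qquad \check J_{ijkl}=P_{ik}J_{ijkl}.
\]

\begin{definition}\label{def:datum}
A \emph{slab datum} consists of the Boltzmann weights
\[
R\in\mathrm{End}(V^{\otimes3}),\qquad K,J\in\mathrm{End}(V\otimes W\otimes V\otimes W)
\]
and the auxiliary operators
\[
R^-\in\mathrm{End}(V^-\otimes V\otimes V),\qquad K^-,G\in\mathrm{End}(V^-\otimes W\otimes V\otimes W),
\]
subject to the following conditions.
\begin{enumerate}
\item[(i)] $R,R^-$ obey \eqref{consR}, and $K,K^-,G,J_{3214}$ obey \eqref{consK}.
\item[(ii)] $R$ satisfies \eqref{TE} and \eqref{sym}.
\item[(iii)] Equations \eqref{TE}, \eqref{RE} and \eqref{DRE} hold when line $1$ carries $V^-$, and every $R$ or $K$ acting on that line is read as $R^-$ or $K^-$.
\item[(iv)] The following vacuum blocks are invertible: $\langle0|R|0\rangle$ taken on line $2$, $\langle0|R^-|0\rangle$ on line $1$, and $\langle0,0|K^-|0,0\rangle$, $\langle0,0|G|0,0\rangle$ on lines $1,3$.
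\end{enumerate}
\end{definition}

We rewrite the reflection equations and check that \eqref{DRE} makes sense. Let $E=V^-\otimes V$ be the space of lines $1,5$. The operator $N=h_5-h_1$ on $E$ is nonnegative and has finite-dimensional eigenspaces. We write $|r|$ for its value on a basis vector $r$. Set
\[
S=R^-_{124}R_{457},\qquad \bar S=R_{258}R^-_{178},\qquad \mu=h_2-h_7,\qquad \mu'=h_4-h_8 .
\]
By (i),
\begin{equation}\label{consS}
[S,\mu-N]=[\bar S,\mu+N]=0,
\end{equation}
and both $S$ and $\bar S$ commute with
\begin{equation}\label{consS2}
\mu+\mu',\qquad h_2+h_7+(h_5+h_1),\qquad h_4+h_8+(h_5-h_1).
\end{equation}
Conjugate \eqref{RE} by $R_{457}$, multiply by $P_{27}P_{48}$ from the left, and use \eqref{sym}. The result is
\begin{equation}\label{RE2}
\check K_{4689}\check K_{2379}\,(\bar SK^-_{1356}S)=(\bar SK^-_{1356}S)\,\check K_{2379}\check K_{4689}.
\end{equation}
Regard $S,\bar S,G_{1356}$ as matrices on $E$ with operator entries. After multiplication by $P_{27}P_{48}$, the $(r,s)$ entry of \eqref{DRE} reads
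\begin{equation}\label{DRE2}
\check J_{4689}\check J_{2379}\,\bar G_{rs}=\bar G_{rs}\,\check J_{2379}\check J_{4689},\qquad
\bar G_{rs}=\sum_{r',s'}\bar S_{r'r}G_{s'r'}S_{ss'} .
\end{equation}
By \eqref{consS}, the term $(r',s')$ changes $\mu$ by
\begin{equation}\label{shift}
|r|+|s|-|r'|-|s'| .
\end{equation}
Hence every matrix element of $\bar G_{rs}$ is a finite sum. Moreover, $\bar G_{rs}$ shifts $h_2+h_3+h_7$ and $h_4+h_6+h_8$ by constants, so it is a well-defined operator.

\subsection{The model}
Fix $M\ge2$. A word $\bi=(i_1,\dots,i_\ell)$ in the letters $0,1,\dots,M$ describes $M$ wires running around a cylinder. A letter $i$ with $0<i<M$ is a crossing of the wires in positions $i$ and $i+1$. The letters $0$ and $M$ are reflections at the two boundary circles. We attach to each letter a \emph{quantum line} transverse to the cylinder. It carries $V$ for a crossing and $W$ for a reflection. The quantum space is the tensor product of these $\ell$ spaces.

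A double layer consists of two copies of the cylinder joined along the boundary. Its auxiliary space is $\cA=V^{\otimes2M}\otimes W^{\otimes2}$. It has lines $a_1,\dots,a_M$ on one sheet, $b_1,\dots,b_M$ on the other, and $w,\bar w$ on the two boundary circles. Let $\cA_l$ be its finite-dimensional part of total degree $l$, and put $\mu_k=h_{a_k}-h_{b_k}$. For a quantum line $v$, define
\begin{equation}\label{L}
\begin{split}
L_0(v)&=\check K_{a_1wb_1v},\\
L_i(v)&=\check R_{a_{i+1}a_iv}\check R_{b_ib_{i+1}v}\qquad(0<i<M),\\
L_M(v)&=y^{-\mu_M}\check J_{a_M\bar wb_Mv}\,y^{\mu_M}.
\end{split}
\end{equation}
These operators preserve $l$. Fix a \emph{twist} $t=(t_1,\dots,t_M)$ of nonzero scalars and write $t^\mu=\prod_kt_k^{\mu_k}$. The \emph{double-layer transfer matrix} is
\begin{equation}\label{T}
T(x,y)=\sum_{l\ge0}x^l\,\Tr_{\cA_l}\bigl(t^\mu L_{i_\ell}(\ell)\cdots L_{i_1}(1)\bigr)
=\sum_{l,n}x^ly^nH_{l,n}.
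\end{equation}
It is a power series in $x$ whose coefficients are Laurent polynomials in $y$. A product of such operators is the partition function of a 3D vertex model in a slab, with local weights $R$ in the bulk and $K$, $J$ on the walls.

\section{Commutativity}\label{s:comm}

Let $\cA'$ be a second copy of $\cA$, with primed lines, and call the two lines of $E$ now $\alpha$ and $\beta$. Put
\[
S_k=R^-_{\alpha a_ka'_k}R_{a'_k\beta b_k},\qquad
\bar S_k=R_{a_k\beta b'_k}R^-_{\alpha b_kb'_k},
\]
and dress $K^-$ repeatedly:
\[
U_0=K^-_{\alpha w\beta w'},\qquad U_k=\bar S_kU_{k-1}S_k .
\]
Define
\begin{equation}\label{bS}
\bS(z)=\Tr_E\bigl(z^N\,G_{\alpha\bar w\beta\bar w'}\,z^N\,U_M\bigr).
\end{equation}
This is a power series in $z$, and each coefficient is a finite sum. By (i) and \eqref{consS2}, it preserves each $\cA_l\otimes\cA'_{l'}$ and commutes with each $\mu_k+\mu'_k$.

\begin{lem}\label{le:inv}
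The series $\bS(z)$ is invertible on $\cA_l\otimes\cA'_{l'}$.
\end{lem}
\begin{proof}
It suffices to treat $\bS(0)=G_{00}(U_M)_{00}$, where $0$ denotes the vacuum of $E$. Expand
\[
(U_k)_{r_ks_k}=\sum_{r_{k-1},s_{k-1}}(\bar S_k)_{r_kr_{k-1}}(U_{k-1})_{r_{k-1}s_{k-1}}(S_k)_{s_{k-1}s_k},
\]
starting from $r_M=s_M=0$. By \eqref{shift}, a term of the full expansion raises $\mu_{k+1}+\dots+\mu_M$ by $|r_k|+|s_k|\ge0$. Thus $\bS(0)$ is block triangular with respect to $\sum_kk\mu_k$, and its diagonal part is the term with all $r_k=s_k=0$. That term is a product of the vacuum blocks in (iv).
\end{proof}

\begin{prop}\label{pr:RLL}
Let $L_i$ act on $\cA$ with parameter $zy$, and let $L_i'$ act on $\cA'$ with parameter $y$, both with the same quantum line $v$. Then
\[
\bS(z)L_iL_i'=L_i'L_i\,\bS(z)\qquad(0\le i\le M).
\]
\end{prop}
\begin{proof}
For $i=0$, equation \eqref{RE2} says that $U_1L_0L_0'=L_0'L_0U_1$. The remaining factors of \eqref{bS} commute with $L_0$ and $L_0'$.

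Let $0<i<M$. To shorten the notation, write $1,2$ for the positions $i,i+1$. Then $L_i=AB$ with $A=\check R_{a_2a_1v}$ and $B=\check R_{b_1b_2v}$. Also $U_{i+1}=\Omega_4\Omega_3U_{i-1}\Omega_2\Omega_1$, where
\begin{align*}
\Omega_1&=R_{a_1'\beta b_1}R_{a_2'\beta b_2},&
\Omega_2&=R^-_{\alpha a_1a_1'}R^-_{\alpha a_2a_2'},\\
\Omega_3&=R^-_{\alpha b_2b_2'}R^-_{\alpha b_1b_1'},&
\Omega_4&=R_{a_2\beta b_2'}R_{a_1\beta b_1'}.
\end{align*}
Apply \eqref{TE} with its six lines taken to be $(\alpha,a_2,a_1,a_2',a_1',v)$ and $(\alpha,b_1,b_2,b_1',b_2',v)$. This gives
\[
\Omega_2AA'=A'A\,\Omega_2,\qquad \Omega_3BB'=B'B\,\Omega_3 .
\]
Conjugation by $R_{124}$ turns \eqref{TE} into $R_{135}R_{236}R_{456}R_{124}=R_{124}R_{456}R_{236}R_{135}$. With the lines $(a_2',a_1',\beta,v,b_2,b_1)$ and $(b_1',b_2',\beta,v,a_1,a_2)$, this and \eqref{sym} give
\[
\Omega_1BA'=A'B\,\Omega_1,\qquad \Omega_4AB'=B'A\,\Omega_4 .
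\]
Each $\Omega_j$ commutes with the two operators absent from its relation, and $U_{i-1}$ commutes with all four. Passing $\Omega_1,\dots,\Omega_4$ through $L_iL_i'$ therefore performs
\[
ABA'B'\to AA'BB'\to A'ABB'\to A'AB'B\to A'B'AB .
\]
So $U_{i+1}L_iL_i'=L_i'L_iU_{i+1}$. Again the remaining factors commute with $L_i$ and $L_i'$.

For $i=M$, let $\bar G_{rs}$ act on the lines in position $M$ and on $\bar w,\bar w'$. By \eqref{shift},
\[
\bS(z)=\sum_{r,s}z^{|r|+|s|}\,\bigl(z^{-\mu_M}\bar G_{rs}z^{\mu_M}\bigr)(U_{M-1})_{rs}.
\]
The sum converges as a Laurent series on $\cA_l\otimes\cA'_{l'}$, since $|\mu_M|\le l$ there. The entries of $U_{M-1}$ commute with $L_M$ and $L_M'$. Because $\bar G_{rs}$ commutes with $\mu_M+\mu_M'$, the bracket is the conjugate of $\bar G_{rs}$ by $(zy)^{-\mu_M}y^{-\mu_M'}$. The claim follows from \eqref{DRE2}, conjugated in the same way.
\end{proof}

We arrive at the 3D version of Sklyanin's theorem.

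\begin{thm}\label{th:comm}
For every slab datum, every word $\bi$ and every twist $t$,
\[
[T(x,y),T(x',y')]=0 .
\]
\end{thm}
\begin{proof}
Let $\mathcal M(y)$ be the operator under the trace in \eqref{T}. Proposition \ref{pr:RLL} and $[\bS(z),t^\mu t^{\mu'}]=0$ give
\[
\bS(z)\mathcal M(zy)\mathcal M'(y)=\mathcal M'(y)\mathcal M(zy)\bS(z).
\]
The matrix $\bS(z)$ does not act on the quantum space. Multiply by its inverse and take the trace over the finite-dimensional space $\cA_l\otimes\cA'_{l'}$. Comparing powers of $z$ and $y$ yields $[H_{l,n},H_{l',n'}]=0$.
\end{proof}

\section{Dual 3D reflection equation}\label{s:dual}

From now on $V,W,R,K$ are those of \S\ref{s:basic}. Let $V^-$ be $F$ with $h|m\rangle=-m|m\rangle$ and $\bk=q^h$. A superscript $\vee$ means that $q$ is replaced by $q^{-1}$ in all matrix elements.

\subsection{Negative occupation numbers}
An \emph{exponential polynomial} is an $\F$-linear combination of the functions $m\mapsto m^e(\pm q^{e'})^m$ on $\Z$, with $e\in\Z_{\ge0}$ and $e'\in\Z$. It is determined by its values at large $m$.

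Let $\cD$ be the algebra of $\Z\times\Z$ matrices $Q$ with finitely many nonzero diagonals, each an exponential polynomial, such that $Q_{m',m}=0$ for $m'<0\le m$. It acts faithfully on $F$ and contains $\cO$ and $\cO^\vee$. Define
\[
\iota(Q)_{m',m}=Q_{-1-m',-1-m}\quad(m,m'\ge0),\qquad
\theta(Q)_{m',m}=Q_{-1-m,-1-m'} .
\]
The map $\iota:\cD\to\mathrm{End}(F)$ is a homomorphism, being the action on the quotient of $\bigoplus_{m\in\Z}\F|m\rangle$ by $F$. The map $\theta$ is an anti-automorphism of $\cD$. On $F$, the matrices $\iota(Q)$ and $\theta(Q)$ are transposes of each other. One has
\begin{equation}\label{theta}
\theta(\ba^{\pm\vee})=\ba^\pm,\qquad \theta(\bk^\vee)=q^d\bk .
\end{equation}

Call an operator \emph{regular in line $i$} if its matrix elements with respect to the other lines lie in $\cD$. We may then apply $\iota$ or $\theta$ on line $i$, and we denote these operations by $\iota_i$ and $\theta_i$.

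\begin{lem}\label{le:regK}
The operator $K$ is regular in lines $1$, $3$ and $4$. For all $m,n\ge0$, the diagonal elements of $\iota_1(K)$ and of $\iota_3(K)$ at $|0,m,0,n\rangle$ are nonzero.
\end{lem}
\begin{proof}
Line $4$ is covered by Lemma \ref{le:osc}. For the other two we use \eqref{XY}.

Fix $m_2,m_3,m_4$ and consider $X^mY^{m_3}K|0,m_2,0,m_4\rangle$. Label its components by the occupation numbers of lines $2,3,4$. Their sum is preserved by $X$, so there are finitely many labels. By \eqref{consK}, the occupation number of line $1$ is $m$ plus a constant depending on the label. The first term of $X$ keeps the label, and the other two lower $h_3+h_4$. Hence the column $c(m)$ of components obeys
\begin{equation}\label{tri}
c(m+1)=\bigl(\Delta+\Xi(q^m)\bigr)c(m).
\end{equation}
Here $\Delta$ is a constant diagonal matrix with entries $\pm q^e$, and $\Xi$ is strictly triangular with entries in $\Z[q^{\pm1},q^m]$. The recursion extends $c(m)$ uniquely to all $m\in\Z$, with values in $\Z[q^{\pm1}]$. By induction along the triangular order, its components are exponential polynomials. For $m\ge0$ the vector lies in the Fock space, which is the vanishing condition in the definition of $\cD$. This proves regularity in line $1$.

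For line $3$, consider $Y^mK|0,m_2,0,m_4\rangle$ and label components by lines $1,2,4$. The first term of $Y$ keeps the label, and the others raise $h_4$. Since $X^{m_1}$ lowers $h_4$ by a bounded amount, a given matrix element of $K$ involves only labels with bounded $h_4$. There are finitely many of these, and they obey a recursion of the form \eqref{tri}. The same argument applies.

The continued matrix elements are Laurent polynomials in $q$, so we may test nonvanishing at $q=1$. Identify $|m_1,\dots,m_4\rangle$ with $z_1^{m_1}\cdots z_4^{m_4}$. At $q=1$ the matrices $\ba_i^+,\ba_i^-,\bk_i$ become $z_i,0,1$. By \eqref{recK}, $K$ becomes the ring homomorphism
\[
z_1\mapsto z_1,\quad z_2\mapsto z_2-2z_1z_3+z_1^2z_4,\quad z_3\mapsto z_1z_4-z_3,\quad z_4\mapsto z_4 .
\]
The recursion \eqref{tri} extends it by $z_1^{-1}\mapsto z_1^{-1}$ in the first case. In the second it gives $z_3^{-1}\mapsto(z_1z_4-z_3)^{-1}$, expanded in powers of $z_4$. The diagonal elements at $z_1^{-1}z_2^mz_4^n$ and $z_2^mz_3^{-1}z_4^n$ are therefore $1$ and $-1$.
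\end{proof}

\subsection{Crossing relations}
Define diagonal operators on $F$ by
\[
\gamma|m\rangle=q^{m(m+1)/2}|m\rangle,\qquad D|m\rangle=(-1)^m(q^{-2};q^{-2})_m|m\rangle .
\]

\begin{lem}\label{le:cross}
The operator $R$ is regular in each line, and
\begin{align}
(\gamma_2\gamma_3)^{-1}R^\vee_{132}\,\gamma_2\gamma_3&=(-1)^{h_2+h_3}D_1^{-1}\iota_1(R_{123})D_1,\label{C1}\\
(\gamma_1\gamma_3)^{-1}\theta_2(R^\vee_{123})\,\gamma_1\gamma_3&=-q\,\bk_1R_{123}\bk_3,\label{C2}\\
(\gamma_1\gamma_2)^{-1}\theta_3(R^\vee_{123})\,\gamma_1\gamma_2&=\bk_1R_{123}\bk_2^{-1}.\label{C3}
\end{align}
\end{lem}
\begin{proof}
Regularity in lines $1$ and $3$ follows from Lemma \ref{le:osc} and \eqref{sym}.

We prove \eqref{C1} with lines $1$ and $3$ interchanged. Its left side is then $Q=q^{h_1h_2}R^\vee_{213}q^{-h_1h_2}$, because $h_1+h_2$ is conserved. From \eqref{recR},
\[
Q\,\ba_1^+\bk_2=(\bk_1\ba_2^+\ba_3^{+\vee}-q^{-1}\ba_1^+\bk_3^\vee)Q,\qquad
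Q\,\ba_2^+=(\ba_1^+\ba_3^{-\vee}+\bk_1\ba_2^+\bk_3^\vee)Q .
\]
On the other hand, $D^{-1}\iota(\ba^\pm)D=-\ba^{\mp\vee}$ and $\iota(\bk)=q^{-1}\bk^\vee$. So $D_3^{-1}\iota_3(R)D_3$ satisfies the same two relations with both right sides negated. Both operators fix every $|0,0,m\rangle$. Hence they differ by $(-1)^{h_1+h_2}$.

Next fix $i,k,a,c$ in \eqref{gen}, with $a-c=i-k$ and $b=j+i-a$. Write $[u^b]_0$ and $[u^b]_\infty$ for Laurent coefficients at $0$ and $\infty$. The difference $[u^b]_0f-[u^b]_\infty f$ is minus the sum of the residues of $u^{-b-1}f$ at the poles of $f$, so it is an exponential polynomial in $b$. Its second term vanishes for $j\ge0$, as $\deg f=i-a-1$. Its first term vanishes for $b<0$. This proves regularity in line $2$ and identifies the continuation. Since
\[
f^\vee(1/u)=q^{i(k+1)+c(a+1)}u^{a+1-i}f(u),
\]
we obtain, for $j,b\ge0$,
\[
\theta_2(R^\vee)^{abc}_{ijk}=-q^{1+j-ik}\,[u^{-1-j}]_\infty f^\vee
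=-q^{1+a+c+ac-ik}R^{abc}_{ijk}.
\]
The conjugation in \eqref{C2} multiplies this by $q^{ik-ac+i-a}$. As $i+c=a+k$, \eqref{C2} follows.

Finally, for fixed $i,j,a,b$, formula \eqref{gen} is a Laurent polynomial in $q^k$ and thus gives the continuation in line $3$. The substitution $(q,k,c)\to(q^{-1},-1-c,-1-k)$ turns $f(u)$ into $f(q^{k+1-c}u)$. Hence
\[
\theta_3(R^\vee)^{abc}_{ijk}=q^{a-j+ij-ab}R^{abc}_{ijk}.
\]
The conjugation in \eqref{C3} multiplies this by $q^{ab-ij}$.
\end{proof}

\subsection{The solution}
Put $R^-=\iota_1(R)$ and $K^-=\iota_1(K)$, with line $1$ regarded as $V^-$. Define
\begin{align}
J_{1234}&=(\gamma_1\gamma_3)^{-1}\,\theta_4(K^\vee_{3214})\,\gamma_1\gamma_3,\label{J}\\
G_{1234}&=q^{h_1-(h_2+h_4)/2}\,D_1\,\theta_3(K^\vee_{1432})\,D_1^{-1}\,q^{h_1-(h_2+h_4)/2}.\label{G}
\end{align}
In \eqref{G}, line $1$ carries $V^-$, so $h_1$ is minus its occupation number.

\begin{example}
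Writing the operators on line $4$ to the right, we have
\begin{align*}
J|1,0,0\rangle&=-|1,0,0\rangle\bk+|0,0,1\rangle\ba^+,\\
J|0,0,1\rangle&=q^2|0,0,1\rangle\bk+|1,0,0\rangle\ba^-,\\
J|0,1,0\rangle&=|0,1,0\rangle\bigl(1+(q^2-q^4)\bk^2\bigr)-(q+q^{-1})|1,0,1\rangle\bk^2\\
&\quad-q^{-1}|2,0,0\rangle\bk\ba^-+q^{-1}|0,0,2\rangle\bk\ba^+ .
\end{align*}
The diagonal elements of $G$ at $|0,0,0,0\rangle$, $|0,0,1,0\rangle$ and $|1,0,0,0\rangle$ are $-q^2$, $q^4$ and $-q^4$.
\end{example}

The next theorem is our second main result.

\begin{thm}\label{th:dual}
The operators $R,K,J,R^-,K^-,G$ form a slab datum. In particular, $J$ and $G$ solve the dual 3D reflection equation, and the transfer matrices \eqref{T} of the $q$-oscillator model commute.
\end{thm}
\begin{proof}
Condition (ii) is part of Theorem \ref{th:KO}. Condition (i) follows from \eqref{consR} and \eqref{consK}, because $\theta$ preserves the shift of the occupation number and $\iota$ reverses it.

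For (iv), formula \eqref{gen} gives $R^{i0k}_{i0k}=q^{ik}$ and $R^{0jk}_{0jk}=(-q^{k+1})^j$. Together with \eqref{C1}, this settles $R$ and $R^-$. Lemma \ref{le:regK} settles $K^-$ and $G$.

All factors of \eqref{TE} conserve $h_2+2h_3+h_4+2h_5+h_6$, and all factors of \eqref{RE} conserve
\[
h_2+2h_3+h_4+4h_5+2h_6+3h_7+3h_8+h_9 .
\]
So their matrix elements with respect to the lines other than $1$ are identities between finite sums of products in $\cD$. Applying $\iota$ gives the first two equations in (iii).

It remains to prove \eqref{DRE2}. Write \eqref{RE} for $R^\vee,K^\vee$ in the form \eqref{RE2}, and relabel the lines by $2\leftrightarrow8$, $4\leftrightarrow7$, $3\leftrightarrow6$. By \eqref{sym} we get
\[
\check K^\vee_{7329}\check K^\vee_{8649}\,C=C\,\check K^\vee_{8649}\check K^\vee_{7329},\qquad
C=R^\vee_{258}R^\vee_{142}K^\vee_{1653}R^\vee_{187}R^\vee_{457}.
\]
Fix the initial and final states of all lines of $C$ except line $5$. Then the intermediate states of those lines range over a finite set. Indeed, $R^\vee_{187}$ has fixed inputs on lines $1,8$ and a fixed output on line $7$. Likewise $R^\vee_{142}$ has fixed outputs on lines $1,4$ and a fixed input on line $2$. In both cases \eqref{consR} bounds the other three indices. Thus $C$ is regular in line $5$, and $\iota_5$ may be applied to it factor by factor.

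Put $\Gamma=\gamma_2\gamma_4\gamma_7\gamma_8$ and $\tilde C=\Gamma^{-1}\iota_5(C)\Gamma$. Apply $\iota_5$ and $\theta_9$ to the last equation, and conjugate by $\Gamma^{-1}$. The two factors $\check K^\vee$ share only line $9$, so $\theta_9$ reverses their order. By \eqref{J},
\begin{equation}\label{JC}
\check J_{4689}\check J_{2379}\,\tilde C=\tilde C\,\check J_{2379}\check J_{4689}.
\end{equation}

We compute $\tilde C$. Let $n=h_2+h_4+h_7+h_8$. The sign $(-1)^n$ commutes with every factor. By \eqref{C1} and \eqref{C2},
\[
D_1\tilde CD_1^{-1}=(-1)^nq^2\;\bk_2R^{t_5}_{258}\bk_8\cdot R^-_{124}\cdot
D_1\iota_5(K^\vee_{1653})D_1^{-1}\cdot R^-_{178}\cdot\bk_4R^{t_5}_{457}\bk_7 .
\]
Move $\bk_8$ to the right end and $\bk_4$ to the left end, using
\[
\bk_8R^-_{178}=\bk_1R^-_{178}\bk_1^{-1}\bk_8,\qquad
R^-_{124}\bk_4=\bk_4\bk_1^{-1}R^-_{124}\bk_1 .
\]
The factors then standing at the two ends include $\bk_2\bk_4=q^{(n+\mu+\mu')/2}$ and $\bk_7\bk_8=q^{(n-\mu-\mu')/2}$. Since $\mu+\mu'$ is conserved, each may be replaced by
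\[
q^{n/2}=\Lambda\,q^{-(h_3+h_6)/2},\qquad \Lambda=q^{(n+h_3+h_6)/2}.
\]
The factors $q^{-(h_3+h_6)/2}$ move to the middle and complete $G^{t_5}_{1356}$. Therefore
\[
\bk_1D_1\,\tilde C\,D_1^{-1}\bk_1
=(-1)^nq^2\,\Lambda\,\bigl(R^{t_5}_{258}R^-_{124}G^{t_5}_{1356}R^-_{178}R^{t_5}_{457}\bigr)\Lambda .
\]
The operators $\bk_1$, $D_1$, $\Lambda$ and $(-1)^n$ commute with both $\check J$'s. For the sign, this uses that $h$ is even on $W$. Hence the product in brackets satisfies \eqref{JC} in place of $\tilde C$. So does its transpose on line $1$, which is
\[
R^{t_5}_{258}(R^-_{178})^{t_1}G^{t_1t_5}_{1356}(R^-_{124})^{t_1}R^{t_5}_{457}.
\]
This is the matrix $(\bar G_{rs})$, and \eqref{DRE2} is proved.
\end{proof}

For the rest of the paper let $t\in(\C^\times)^M$. Let $\cO_\bi$ be the tensor product of the algebras $\cO$ on the $\ell$ quantum lines. By Lemma \ref{le:osc} and \eqref{theta}, every $H_{l,n}$ lies in $\cO_\bi$. In particular, the commutativity holds at every nonzero complex value of $q$.

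\section{Complete integrability}\label{s:int}

\subsection{Minimal diagrams}
We unfold the cylinder along its walls. Let $s_i$ be the permutation of $\Z$ that exchanges $r$ and $r+1$ for all $r\equiv\pm i \pmod{2M}$. The $s_i$ generate the affine Weyl group of type $C_M^{(1)}$. Repeating $\bi$ periodically gives a doubly periodic wiring diagram in the plane.

We call $\bi$ \emph{minimal} if no two of these wires cross twice. This is the analogue of the minimality condition for cluster integrable systems on a torus \cite{GK13,FM14}. The powers of $(0,2,4,\dots,1,3,5,\dots)$ are minimal, and give the diagonal square lattice of any size. Reduced words of translations are also minimal.

Let $\bi$ be minimal and $\sigma=s_{i_\ell}\cdots s_{i_1}$. Label the wires by their positions at the start of the word. The group $\Z^2$ acts on them through $\sigma$ and $r\mapsto r+2M$. If an orbit $C$ consists of $n_C$ residue classes modulo $2M$, then $\sigma^{n_C}(r)=r+2M\lambda_C$ on $C$ for an integer $\lambda_C$. Call $\lambda_C/n_C$ the \emph{slope} of $C$. Wires of different slopes cross exactly once. Wires of equal slope never cross, since a crossing would recur periodically.

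The reflection $r\mapsto1-r$ sends $C$ to an orbit $\bar C$ of opposite slope, and $\bar C\ne C$. Otherwise the slope would be zero, so $\sigma$ would have finite order on $C$. Being also order preserving there, it would be the identity. Then $C$ would be a single residue class, whereas $r\not\equiv1-r\pmod{2M}$.

\subsection{Classical limit}
We reduce the operators on quantum lines modulo $q-1$ as in \eqref{class}, so that $\ba_j^\pm,\bk_j$ become commuting variables. Identify $\cA$ with the polynomial ring in $z_{1-M},\dots,z_M,z_w,z_{\bar w}$. Here $z_k$ belongs to $b_k$ and $z_{1-k}$ to $a_k$. Put $\eta=y^{-2}$ and $z_{r+2M}=\eta z_r$.

\begin{lem}\label{le:class}
Modulo $q-1$ we have
\[
T(x,y)=(1-x^2)^{-2}\det\bigl(1-x\,\sg(\eta)\bigr)^{-1}.
\]
Here $\sg(\eta)$ is the linear map on the span of $z_{1-M},\dots,z_M$ obtained by applying
\begin{equation}\label{gate}
z_r\mapsto\ba_j^-z_r+\bk_jz_{r+1},\qquad z_{r+1}\mapsto-\bk_jz_r+\ba_j^+z_{r+1}
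\qquad(r\equiv\pm i_j \bmod 2M)
\end{equation}
for $j=1,\dots,\ell$ in turn, followed by $t^\mu$.
\end{lem}
\begin{proof}
On auxiliary lines, the matrices $\ba^+,\ba^-,\bk$ become $z,0,1$. Thus \eqref{recR} says that $R_{12v}$ becomes the ring homomorphism
\[
z_1\mapsto\bk z_1+\ba^-z_2,\qquad z_2\mapsto\ba^+z_1-\bk z_2 .
\]
By \eqref{recK}, $K_{123v}$ becomes the ring homomorphism that acts in this way on $z_1,z_3$ and fixes $z_1z_3-z_2$. By \eqref{theta} and \eqref{J}, $J_{123v}$ has the same limit as $K_{321v}$. So each operator in \eqref{L} becomes a graded ring homomorphism. It acts by \eqref{gate}, and changes $z_w,z_{\bar w}$ only by quadratic forms in the $z_r$. These quadratic terms are triangular and do not affect the graded trace.
\end{proof}

\begin{prop}\label{pr:indep}
If $\bi$ is minimal and $t$ is generic, the coefficients of $\chi(x,\eta)=\det(x-\sg(\eta))$ generate an algebra of transcendence degree at least $\ell$ over $\C$.
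\end{prop}
\begin{proof}
We use the familiar device of opening the nodes of a reducible spectral curve. Near the point $\ba_j^\pm=0$, $\bk_j=1$, the $\ba_j^\pm$ are coordinates and $\bk_j=1+O(2)$. Here $O(e)$ denotes terms of degree at least $e$. Expand $\sg=\sg_0+\sg_1+O(2)$. The map $\sg_0$ sends $z_r$ to a nonzero multiple of $z_{\sigma(r)}$, so
\[
\det(x-\sg_0)=\prod_C\bigl(x^{n_C}-\tau_C\,\eta^{\lambda_C}\bigr).
\]
Up to sign, $\tau_C$ is the product of the twists $t_k^{\pm1}$ over the residues in $C$. Thus $\tau_{\bar C}=\pm\tau_C^{-1}$, and different pairs $\{C,\bar C\}$ have independent parameters.

For generic $t$, factors of equal slope therefore have no common zero in $(\C^\times)^2$, while factors of different slopes have finitely many. No three factors have a common zero, because among three orbits one has a parameter independent of the other two.

Let $C$ have larger slope than $C'$. Call a common zero $\nu=(x,\eta)$ of their factors a \emph{node}. At $\nu$, the map $\sg_0$ is diagonalizable. Its $x$-eigenspace is spanned by $\phi=\sum\phi_rz_r$ and $\phi'=\sum\phi'_rz_r$, the sums being over the residues in $C$ and $C'$. We extend the coefficients by $\phi_{r+2M}=\eta^{-1}\phi_r$. The left eigenvector $\psi$ is given by $\psi(z_r)=1/\phi_r$ on $C$ and zero elsewhere, and likewise for $\psi'$.

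Propagate $\phi$ and $\phi'$ along the wires by the factors of $\sg_0$. At a crossing $\kappa$ of a wire in $C$ with a wire in $C'$, let $\rho_\nu(\kappa)$ be the ratio of the incoming values of $\phi$ and $\phi'$. It depends only on the class of $\kappa$ modulo the two periods. Let $j(\kappa)$ be the position in $\bi$ of the letter producing $\kappa$. Summing over these classes, put
\[
u_\nu=\sum_\kappa\rho_\nu(\kappa)\,\ba^-_{j(\kappa)},\qquad
v_\nu=\sum_\kappa\rho_\nu(\kappa)^{-1}\ba^+_{j(\kappa)} .
\]
In \eqref{gate} the wire of $C$ always enters at $r$, and that of $C'$ at $r+1$. Hence $\psi'(\sg_1\phi)=-xu_\nu$ and $\psi(\sg_1\phi')=xv_\nu$. Wires in one orbit do not cross, so $\psi(\sg_1\phi)=\psi'(\sg_1\phi')=0$. The lowest term of the determinant comes from this $2\times2$ block, and we get
\begin{equation}\label{node}
\chi(\nu)=c_\nu\,u_\nu v_\nu+O(3),\qquad c_\nu\ne0 .
\end{equation}

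We claim that the matrix $(\rho_\nu(\kappa))$ attached to $(C,C')$ is square and invertible. Let $\mathcal L\subset\Z^2$ be spanned by $(n_C,-\lambda_C)$ and $(n_{C'},-\lambda_{C'})$. Each pair of wires crosses once, so the classes $\kappa$ correspond to
\[
(C\times C')/\Z^2\simeq\Z^2/\mathcal L .
\]
Explicitly, fix $r_0\in C$ and $r_0'\in C'$, and let $(m,n)$ represent the crossing of the wires $\sigma^m(r_0)+2Mn$ and $r_0'$. Up to nonzero row and column factors, $\rho_\nu(\kappa)=x^{-m}\eta^{-n}$. The nodes form a coset of the character group of $\Z^2/\mathcal L$. So the matrix is a rescaled character table, and the claim follows.

Every letter produces a crossing. Hence the forms $u_\nu$, for all nodes of all pairs, span the space with basis $\ba_1^-,\dots,\ba_\ell^-$. A letter produces at most two classes $\kappa$, and $\rho_1+\rho_2=0$ is equivalent to $\rho_1^{-1}+\rho_2^{-1}=0$. Thus $v_\nu$ is the zero form only if $u_\nu$ is.

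Choose a point at which all nonzero forms $v_\nu$ take nonzero values. There the Jacobian of the products $u_\nu v_\nu$ with respect to the $\ba_j^-$ has rank $\ell$. So $\ell$ of these products are algebraically independent. By \eqref{node} they are the lowest terms of the corresponding $\chi(\nu)$, which are then algebraically independent as well.
\end{proof}

\subsection{The number of Hamiltonians}
We can now prove the third main result.

\begin{thm}\label{th:int}
Let $\bi$ be a minimal word of length $\ell$, and let $t$ lie outside a proper Zariski closed subset of $(\C^\times)^M$. Then $\ell$ of the commuting operators $H_{l,n}$ are algebraically independent over $\C(q)$. Every element of $\cO_\bi$ commuting with these $\ell$ operators is algebraic over them.
\end{thm}
\begin{proof}
By Lemma \ref{le:class}, the coefficients of $\chi$ are polynomials in the reductions of the $H_{l,n}$. By Proposition \ref{pr:indep}, $\ell$ of these reductions are algebraically independent. A relation among the corresponding $H_{l,n}$ can be scaled so that its coefficients lie in $\C[q^{\pm1}]$ and are not all divisible by $q-1$. It would then reduce to a nontrivial relation. This proves the first claim.

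For the second, we show that any $\ell+1$ commuting elements of $\cO_\bi$ are algebraically dependent. The formula $\ba^-=(\ba^+)^{-1}(1-\bk^2)$ embeds $\cO_\bi$ in the quantum torus over $\C(q)$ generated by the $\ba_j^+$ and $\bk_j$. Its skew form on $\Z^{2\ell}$ is nondegenerate. Order the exponents lexicographically. The leading monomials of commuting elements commute, so the leading exponents of a commutative subalgebra lie in an isotropic lattice, of rank at most $\ell$. The dimension of a subspace equals the number of its leading exponents. Hence the polynomials of degree at most $n$ in the given elements span a space of dimension $O(n^\ell)$. This excludes algebraic independence.
\end{proof}

\section{Coxeter moves and time evolution}\label{s:move}

In \cite{IK97,KO12,IKT24}, $R$ and $K$ are attached to the cubic and quartic moves of wiring diagrams. We show that they transport $T(x,y)$ along these moves. The quartic move is implemented by $K$ even at the wall whose weight is $J$.

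\begin{lem}\label{le:univ}
Let $0\le j_1,\dots,j_m<M$, and let $v_1,\dots,v_m$ be distinct quantum lines. Each matrix element of $L_{j_1}(v_1)\cdots L_{j_m}(v_m)$ with respect to $\cA$ is a noncommutative polynomial in the entries of $\Pi=\pi_{j_1}(v_1)\cdots\pi_{j_m}(v_m)$. The polynomial can be chosen independently of the word.
\end{lem}
\begin{proof}
We omit the line $\bar w$, on which nothing acts. Take $n=M+1$, and let $\xi=(\xi_r)$ be the last row of
\[
\pi_M(b_M)\cdots\pi_1(b_1)\,\pi_0(w)\,\pi_1(a_1)\cdots\pi_M(a_M).
\]
For $j<M$, left multiplication by $\pi_j(v)$ does not change this row. Move $\pi_j(v)$ to the right end. For $j=0$ use \eqref{intK}. For $j>0$ use \eqref{intR}, first on $(b_j,b_{j+1},v)$ and then on $(a_{j+1},a_j,v)$. The result is
\[
L_j(v)\,\xi=\xi\,\pi_j(v)\,L_j(v).
\]
Moreover, $L_j(v)$ acts trivially on the auxiliary vacuum $|0\rangle$. So the product of the $L$'s sends $\xi_{r_1}\cdots\xi_{r_p}|0\rangle$ to
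\[
\sum_{e_1,\dots,e_p}\xi_{e_1}\cdots\xi_{e_p}|0\rangle\;\Pi_{e_1r_1}\cdots\Pi_{e_pr_p}.
\]

It remains to see that these vectors span. Multiplying out the matrices shows that $\xi_r$ is homogeneous of degree $1$ for $1-M\le r\le M$, and of degree $2$ for $r=M+1$. At $q=1$ these operators become multiplication by $\pm z_r$ and by $\pm z_w+\sum_k\pm z_kz_{1-k}$. These generate the polynomial ring. Hence the vectors span each graded component at $q=1$, and therefore over $\F$.
\end{proof}

\begin{thm}\label{th:move}
For $0<i,j<M$ with $|i-j|=1$,
\[
R_{123}\,L_j(3)L_i(2)L_j(1)=L_i(1)L_j(2)L_i(3)\,R_{123}.
\]
For $(i,j)=(1,0)$ and for $(i,j)=(M-1,M)$,
\[
K_{1234}\,L_j(4)L_i(3)L_j(2)L_i(1)=L_i(1)L_j(2)L_i(3)L_j(4)\,K_{1234}.
\]
\end{thm}
\begin{proof}
All cases but the last follow from Lemma \ref{le:univ}, \eqref{intR} and \eqref{intK}.

For the last, take $L_0^\vee$ and $L_1^\vee$ for two wires, and rename the lines $(a_1,a_2,b_1,b_2,w)$ as $(b_M,b_{M-1},a_M,a_{M-1},\bar w)$. Conjugate by the product of $\gamma^{-1}$ over the first four lines, and apply $\theta$ on the quantum line. By \eqref{J} and \eqref{C3}, we obtain $QL_MQ^{-1}$ and $QL_{M-1}Q^{-1}$, where
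\[
Q=q^{\mu_{M-1}}y^{\mu_{M-1}+\mu_M}.
\]
By \eqref{theta}, $\theta(\pi_i^\vee)=\delta\pi_i\delta^{-1}$ for a constant diagonal matrix $\delta$ independent of $i$. Now apply the anti-automorphism $\theta^{\otimes4}$ to Lemma \ref{le:univ} at $q^{-1}$. It shows that the matrix elements of a product of $L_M$'s and $L_{M-1}$'s are word-independent polynomials in the entries of the corresponding product of $\pi_0$'s and $\pi_1$'s. The claim follows from \eqref{intK}.
\end{proof}

Thus a cubic or quartic Coxeter move of $\bi$ conjugates $T(x,y)$ by $R$ or $K$, up to relabelling the quantum lines. Interchanging commuting letters only relabels the lines.

We may also rotate $\bi$, moving its first letter to the end. By the conservation laws,
\[
L_i(v)\,t^\mu=c^{h_v}(s_it)^\mu L_i(v)\,c^{-h_v}
\]
for a scalar $c$ depending only on $t$ and $i$. Here $s_0$ inverts $t_1$, $s_M$ inverts $t_M$, and the other $s_i$ interchange $t_i$ and $t_{i+1}$. By cyclicity of the trace, a rotation conjugates $T(x,y)$ by a diagonal operator and replaces $t$ by $s_{i_1}t$. This proves the following.

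\begin{cor}
Every sequence of Coxeter moves and rotations which returns $(\bi,t)$ to itself defines an evolution operator commuting with all $H_{l,n}$. It is a product of $R$'s, $K$'s, permutations of lines and diagonal operators.
\end{cor}

For example, let $\bi$ be the concatenation of reduced words of two dominant translations. The translations commute and their lengths add, so Coxeter moves interchange the two words. Rotations then restore $\bi$, and they leave $t$ unchanged because translations act trivially on it. The resulting operator describes the factorized scattering of strings between two walls, with the amplitudes $R$ and $K$. The word $\bi$ is minimal, so for generic $t$ Theorem \ref{th:int} provides a complete set of integrals of motion.

\end{document}
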